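\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\algA}{\mathbf A}
\DeclareMathOperator{\Sym}{Sym}

\title{A short proof of the local-global property\\ for products of regular groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $G$-term is a term whose value does not change when its variables are permuted by
elements of the permutation group $G$. Kazda and Kompatscher proved that, if $G$ is a
direct product of $n$ regular groups, then an algebra with a $G$-term on every set of
$n$ tuples has one on every finite set of tuples.

We give a short proof of this theorem, with the same bound $n$, that uses a single
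induction. The method extends to all groups that act regularly on each of their orbits,
and hence to all abelian permutation groups.
\end{abstract}

\section{Introduction}

Whether a finite algebra satisfies a given Maltsev condition can sometimes be determined
by evaluating terms on a bounded number of tuples at a time. For strong linear conditions
this \emph{local-global property} leads to a polynomial time algorithm. Freese and
Valeriote \cite{FV} used it to recognise idempotent algebras with a Maltsev term. Later
applications include near unanimity terms in idempotent algebras \cite{Horowitz} and
quasi weak near unanimity terms \cite{Kazda}.

Kazda and Kompatscher \cite{KK} studied this property for the condition $\Sigma_G$, which
asks for a term invariant under a permutation group $G$. Examples are cyclic terms,
symmetric terms, and the cyclic loop conditions of \cite{BSV}. Their main theorem
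\cite[Theorem 15]{KK} says that $\Sigma_G$ has the $n$-local-global property whenever $G$
is a direct product of $n$ regular groups. Their proof, the only one we know of, consists
of three nested inductions with an extremal argument inside the innermost one.

In this paper we prove the same theorem by one induction, using only the definitions. The
substitution by which we combine terms is the map $\overline c\mapsto\overline c'$ from
\cite{KK}, where one also finds the idea of spending one test tuple on each factor of $G$.
For a single cyclic group, composing with the shifts of a term goes back to work on cyclic
terms \cite{BKMMN,BK}.

What is new is the statement that we prove by induction. In \cite{KK} one extends
invariance under all of $G$ to one more tuple. The substitution need not commute with the
group action at that tuple, and the inner layers of the proof deal with this. We instead
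add the factors of $G$ one at a time, on the whole set of tuples at once. The substitution
then commutes with every permutation that we need. Moreover it identifies two tuples, so
it turns the problem into a smaller problem of the same kind.

The method does not depend on $G$ being a direct product: it is enough that $G$ acts
regularly on each orbit. This covers all cyclic loop conditions directly, whereas
\cite{KK} reaches them through the classification in \cite{BSV}. It also settles the
action of $A_4$ on six points, which was left open in \cite{KK}.

The paper is organised as follows. Section~\ref{sect:background} fixes notation.
Section~\ref{sect:products} contains the whole proof of the main theorem, and
Section~\ref{sect:orbits} gives the extension. In Section~\ref{sect:failure} we also
shorten the proof of the negative result of \cite{KK}. Section~\ref{sect:open} lists two
questions.

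\section{Background}\label{sect:background}

\subsection{Preliminaries}

Throughout, $\algA$ is an algebra with universe $A$. It need not be finite or idempotent.
By a \emph{term} we mean a term operation of $\algA$, usually with its variables indexed
by a finite set $X$. We write $[n]=\{1,\dots,n\}$.

For $\overline a\in A^X$ and $g\in\Sym(X)$ let $\overline a^{g}=(a_{g(x)})_{x\in X}$, so
that $(\overline a^{g})^{h}=\overline a^{gh}$. Let $H\le\Sym(X)$ and $F\subseteq A^X$. We
say that
\begin{itemize}
\item $F$ is \emph{$H$-closed} if $\overline a^{h}\in F$,
\item a term $t\colon A^X\to A$ is an \emph{$H$-term on $F$} if
      $t(\overline a^{h})=t(\overline a)$,
\item a map $\varphi\colon A^X\to A^X$ is \emph{$H$-equivariant on $F$} if
      $\varphi(\overline a^{h})=\varphi(\overline a)^{h}$,
\end{itemize}
in each case for all $\overline a\in F$ and $h\in H$.

\subsection{The local-global property}

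For $G\le\Sym(X)$, an algebra satisfies the Maltsev condition $\Sigma_G$ if it has a
$G$-term on all of $A^X$.

\begin{definition}[\cite{KK}]
The condition $\Sigma_G$ has the \emph{$k$-local-global property} if every algebra $\algA$
with $|A^X|\ge k$ that has a $G$-term on each $k$-element subset of $A^X$ has a $G$-term
on each finite subset of $A^X$.
\end{definition}

Since smaller sets can be enlarged to size $k$, the hypothesis provides $G$-terms on all
sets of \emph{at most} $k$ tuples. Since $G$ is finite, it suffices to prove the
conclusion for finite \emph{$G$-closed} sets.

\section{The local-global property for products of regular groups}\label{sect:products}

A \emph{regular} group is a finite group acting on itself by left translation. A direct
product $G_1\times\dots\times G_n$ of regular groups acts on the disjoint union
$G_1\cup\dots\cup G_n$, where each factor translates its own block and fixes the other
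blocks pointwise. We first illustrate the idea of shrinking the set of tuples on cyclic
terms.

\begin{example}
Suppose that $\algA$ has a cyclic term, that is, a $\Z_3$-term, on each single triple. Let
$F\subseteq A^3$ be finite and closed under cyclic shifts. If all triples in $F$ are
constant, then every ternary term is cyclic on $F$. Otherwise let $t$ be cyclic on some
non-constant $\overline b\in F$, and put
\[
\varphi(x,y,z)=\bigl(t(x,y,z),\,t(y,z,x),\,t(z,x,y)\bigr).
\]
This map commutes with shifts and identifies the three shifts of $\overline b$. So
$\varphi(F)$ is closed under shifts and smaller than $F$. By induction some term $s$ is
cyclic on $\varphi(F)$, and then $s\circ\varphi$ is cyclic on $F$.
\end{example}

For a product we perform this substitution in one block only. The term $t$ then has to
respect the earlier factors as well, and the same induction supplies such a term.

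\begin{theorem}[{\cite[Theorem 15]{KK}}]\label{thm:main}
If $G=G_1\times\dots\times G_n$ is a direct product of regular groups, acting on the
disjoint union $X=G_1\cup\dots\cup G_n$, then $\Sigma_G$ has the $n$-local-global
property.
\end{theorem}

\begin{proof}
Assume that $\algA$ has a $G$-term on every set of at most $n$ tuples. For $0\le m\le n$
let $H_m=G_1\times\dots\times G_m\le G$. The theorem is the case $m=n$, $E=\emptyset$ of
the following claim.

\begin{quote}
\emph{Let $0\le m\le n$ and $E,F\subseteq A^X$, where $|E|\le n-m$ and $F$ is finite and
$H_m$-closed. Then some term is both a $G$-term on $E$ and an $H_m$-term on $F$.}
\end{quote}

We use induction on $m+|F|$. For $m=0$ the claim is our assumption, so let $m\ge1$. If
$G_m$ fixes every tuple in $F$, then every $H_{m-1}$-term on $F$ is an $H_m$-term on $F$,
and we apply the claim for $(m-1,E,F)$.

Otherwise choose $\overline b\in F$ and $\tau\in G_m$ with
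$\overline b^{\tau}\ne\overline b$. The claim for $(m-1,E\cup\{\overline b\},F)$ gives a
term $t$ that is a $G$-term on $E\cup\{\overline b\}$ and an $H_{m-1}$-term on $F$. Define
$\varphi\colon A^X\to A^X$ by
\[
\varphi(\overline a)_\pi=
\begin{cases}
t(\overline a^{\pi})&\text{if }\pi\in G_m,\\
a_\pi&\text{if }\pi\in X\setminus G_m.
\end{cases}
\]

\emph{The map $\varphi$ is $G$-equivariant on $E$ and $H_m$-equivariant on $F$.} Write
$g\in G$ as $g=\sigma\rho$ with $\sigma\in G_m$ and $\rho\in\prod_{i\ne m}G_i$. The tuples
$\varphi(\overline a^{g})$ and $\varphi(\overline a)^{g}$ both agree with
$\overline a^{g}$ outside the block $G_m$. Every $\pi\in G_m$ commutes with $\rho$, so
their entries at $\pi$ are
\[
t(\overline a^{\sigma\pi\rho})\qquad\text{and}\qquad t(\overline a^{\sigma\pi}),
\]
respectively. If $\overline a\in E$, both are equal to $t(\overline a)$. If
$\overline a\in F$ and $g\in H_m$, they are equal because $\overline a^{\sigma\pi}\in F$
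and $\rho\in H_{m-1}$.

\emph{The set $\varphi(F)$ is $H_m$-closed and smaller than $F$.} It is closed by
equivariance. It is smaller because $\varphi(\overline b^{\tau})=\varphi(\overline b)$:
both tuples have the constant value $t(\overline b)$ on the block $G_m$ and agree with
$\overline b$ elsewhere.

The claim for $(m,\varphi(E),\varphi(F))$ now gives a term $s$ that is a $G$-term on
$\varphi(E)$ and an $H_m$-term on $\varphi(F)$. The coordinates of $\varphi$ are terms, so
$s\circ\varphi$ is a term. It satisfies
\begin{equation}\label{eq:pullback}
s(\varphi(\overline a^{g}))=s(\varphi(\overline a)^{g})=s(\varphi(\overline a))
\end{equation}
for all $(\overline a,g)$ in $E\times G$ and in $F\times H_m$, as required.
\end{proof}

\section{The local-global property for groups with regular orbits}\label{sect:orbits}

We say that $G\le\Sym(X)$ \emph{acts regularly on each orbit} if every element of $G$ that
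fixes a point also fixes the $G$-orbit of that point pointwise. To extend the proof to
such groups, we substitute in several blocks at the same time.

\begin{theorem}\label{thm:orbits}
If $G\le\Sym(X)$ has $n$ orbits and acts regularly on each of them, then $\Sigma_G$ has
the $n$-local-global property.
\end{theorem}

\begin{proof}
Assume that $\algA$ has a $G$-term on every set of at most $n$ tuples. For $H\le G$ let
$m(H)$ be the number of $G$-orbits on which $H$ acts non-trivially. We show by induction
on $m(H)+|F|$ that, whenever $|E|\le n-m(H)$ and $F$ is finite and $H$-closed, some term
is a $G$-term on $E$ and an $H$-term on $F$. The theorem is the case $H=G$, $E=\emptyset$.

If $H$ fixes every tuple in $F$, any $G$-term on $E$ will do. Otherwise choose
$\overline b\in F$ and $\tau\in H$ with $\overline b^{\tau}\ne\overline b$. We define
$\varphi(\overline a)$ separately on each $G$-orbit $Y$. If $H$ acts trivially on $Y$, put
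$\varphi(\overline a)_x=a_x$ for $x\in Y$. If not, the pointwise stabiliser $H_Y$ of $Y$
in $H$ satisfies $m(H_Y)<m(H)$. So by induction there is a term $t_Y$ that is a $G$-term
on $E\cup\{\overline b\}$ and an $H_Y$-term on $F$. Fix a base point in each $H$-orbit
inside $Y$. For $x\in Y$ choose $h_x\in H$ that maps the base point of the $H$-orbit of
$x$ to $x$, and put $\varphi(\overline a)_x=t_Y(\overline a^{h_x})$.

Let $g\in G$. On orbits of the first kind, $\varphi(\overline a^{g})$ and
$\varphi(\overline a)^{g}$ agree. At a point $x$ of an orbit $Y$ of the second kind their
entries are
\[
t_Y(\overline a^{gh_x})\qquad\text{and}\qquad t_Y(\overline a^{h_{g(x)}}).
\]
If $\overline a\in E$, both are equal to $t_Y(\overline a)$. If $g\in H$, then $gh_x$ and
$h_{g(x)}$ map the same base point to $g(x)$. Regularity gives $gh_x\in h_{g(x)}H_Y$, so
the two entries are equal for $\overline a\in F$. Thus $\varphi$ is $G$-equivariant on $E$
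and $H$-equivariant on $F$.

Further $\varphi(\overline b^{\tau})=\varphi(\overline b)$, since each $t_Y$ is a $G$-term
on $\{\overline b\}$ and $\tau$ acts trivially on orbits of the first kind. Hence
$\varphi(F)$ is $H$-closed and smaller than $F$. Induction gives a term $s$ for
$(H,\varphi(E),\varphi(F))$, and the computation \eqref{eq:pullback} shows that
$s\circ\varphi$ is the required term.
\end{proof}

\begin{corollary}\label{cor:abelian}
If $G$ is an abelian permutation group with $n$ orbits, then $\Sigma_G$ has the
$n$-local-global property. In particular this holds for the cyclic loop condition
$\Sigma_{\langle\pi\rangle}$ of any permutation $\pi$ with $n$ orbits.
\end{corollary}

\begin{proof}
If $g(x)=x$, then $g(h(x))=h(g(x))=h(x)$ for all $h\in G$. So Theorem~\ref{thm:orbits}
applies.
\end{proof}

\begin{example}\label{ex:A4}
Let $c=(1,2,3)(4,5,6)$ and $G=\langle c,(1,4)(2,5)\rangle\cong A_4$. This is the group
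named as an open case in \cite[Section 7]{KK}. We show that $\Sigma_G$ has the
$3$-local-global property. We have $G=\langle c\rangle V$, where
$V=\langle(1,4)(2,5),(2,5)(3,6)\rangle$ is an abelian normal subgroup with three orbits.

Suppose that $\algA$ has $G$-terms on all sets of at most three tuples. These are also
$V$-terms, and identifying $x_i$ with $x_{i+3}$ gives a ternary cyclic term on any single
triple. By Corollary~\ref{cor:abelian}, $\algA$ has $V$-terms and ternary cyclic terms on
all finite sets. Given a finite $G$-closed set $F$, take a $V$-term $t$ on $F$ and put
$\psi(\overline a)=(t(\overline a),t(\overline a^{c}),t(\overline a^{c^2}))$. Since $V$ is
normal, $\psi(\overline a^{g})$ is a cyclic shift of $\psi(\overline a)$ for all
$\overline a\in F$ and $g\in G$. So if $s$ is cyclic on $\psi(F)$, then $s\circ\psi$ is a
$G$-term on $F$.
\end{example}

\section{Failure of local-global}\label{sect:failure}

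Kazda and Kompatscher complement Theorem~\ref{thm:main} by a negative result, which
applies for instance to $\Sym(n)$ with $n\ge3$. The algebra and the linear invariant in
the proof below are theirs. We only shorten the verification: an induction on terms
replaces their invariant relation and their passage to a conjugate of $\alpha$.

\begin{theorem}[{\cite[Theorem 17]{KK}}]\label{thm:failure}
Suppose that $G\le\Sym(n)$ has no fixpoint, and that some $\alpha\in G$ has exactly one
fixpoint while its other orbits all have size $q$. Then for every $k$ there is an
idempotent algebra $(A,f_0,\dots,f_k)$, with $n$-ary operations and $(k+1)n<|A|<(k+2)n$,
that has a $\Sym(n)$-term on every set of $k$ tuples but does not satisfy $\Sigma_G$.
\end{theorem}

\begin{proof}
We have $2\le q<n$ and $n\equiv1\pmod q$. Under the entrywise action of $\alpha$, every
non-constant tuple $\overline u$ over $[n]$ has an orbit of size $q$. So we can assign to
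these tuples values $\delta(\overline u)\in\Z_q$ with
$\delta(\alpha(\overline u))=\delta(\overline u)+1$. Let $A$ be the disjoint union of
$\{0,\dots,k\}\times[n]$ and $\Z_q$. For $\overline x\in A^n$ let $\overline x^*$ be the
result of deleting all entries from $\Z_q$, and put
\[
f_i(\overline x)=
\begin{cases}
x_1+\dots+x_n&\text{if $\overline x^*$ is empty},\\
c&\text{if $\overline x^*=(c,\dots,c)$ is non-empty},\\
\delta(\overline u)&\text{if $\overline x^*=((i,u_1),\dots,(i,u_r))$ is non-constant},\\
0&\text{otherwise}.
\end{cases}
\]
These operations are idempotent. The order of the arguments matters only in the third
case, and each tuple falls under this case for at most one $i$. Hence on any $k$ tuples
one of $f_0,\dots,f_k$ is a $\Sym(n)$-term.

Let $\overline e_i=((i,1),\dots,(i,n))$. We claim that every $n$-ary term $t$ is of one of
two types:
\begin{itemize}
\item[(a)] there is $u\in[n]$ with $t(\overline e_i^{\,g})=(i,g(u))$ for all $i$ and all
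$g\in G$;
\item[(b)] all the values $t(\overline e_i^{\,g})$ lie in $\Z_q$, and
$\sum_{i=0}^k\bigl(t(\overline e_i^{\,\alpha})-t(\overline e_i)\bigr)=1$.
\end{itemize}
Projections are of type (a). Let $t=f_\ell(t_1,\dots,t_n)$, where the claim holds for all
$t_j$. If they are all of type (b), then so is $t$, because $n\equiv1\pmod q$. Otherwise
let $\overline u$ list, in order, the witnesses $u$ of those $t_j$ that are of type (a).
If $\overline u$ is constant, then $t$ is of type (a). If not, then
$t(\overline e_i^{\,g})$ equals $\delta(g(\overline u))$ for $i=\ell$ and $0$ for
$i\ne\ell$, so $t$ is of type (b). This proves the claim.

A $G$-term of type (a) would give a fixpoint $u$ of $G$, and a $G$-term of type (b) would
give $0=1$ in $\Z_q$. So $\Sigma_G$ fails.
\end{proof}

\section{Discussion and open problems}\label{sect:open}

The bound $n$ in Theorem~\ref{thm:main} is not always the least possible. If all factors
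are equal, then identifying the blocks turns local $G$-terms into local $G_1$-terms, while
adding dummy variables turns $G_1$-terms into $G$-terms. So in this case single tuples
suffice.

\begin{question}
Is the bound $n$ optimal when $G_1,\dots,G_n$ are non-trivial and have pairwise coprime
orders?
\end{question}

A group acts regularly on each orbit exactly when all its point stabilisers are normal. In
Example~\ref{ex:A4} they are only subnormal, which suggests a common generalisation.

\begin{question}
If all point stabilisers of $G$ are subnormal, does $\Sigma_G$ have the $k$-local-global
property for some $k$? In particular, is this true for all nilpotent permutation groups?
\end{question}

\end{document}
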